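# THE VACUA OF THREE DIMENSIONAL LATTICE QCD

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We classify the flavor and parity symmetry of the vacua of massless QCD in 2+1 dimensions, regularized by the Kogut–Susskind Hamiltonian with $2n$ flavors. For every $N_c\ge3$, every $n$ and every coupling, each periodic pure vacuum preserves a parity. It either preserves all of $U(2n)$ or breaks it exactly to $U(n)\times U(n)$, and the second case occurs if and only if the quark bilinear condenses. We assume neither large $N_c$, nor confinement, nor the absence of accidental degeneracy. The proof rebuilds a vacuum from its restriction to half of the flavors. It also gives the vacuum energy to first order in an arbitrary mass matrix.

## INTRODUCTION

The low energy theory of massless quarks is built on the symmetry of their vacuum. In three dimensions, Ferretti, Rajeev and Yang [1] argued that parity survives and that $U(2n)$ breaks to $U(n)\times U(n)$. They adapted arguments of Vafa and Witten [2] and of Coleman and Witten [3]. These arguments, and their later refinements, leave three questions open.

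One concerns parity. The Vafa–Witten argument assumes that a free energy with a complex source exists, and it does not cover general order parameters made of quarks [4].

Another concerns degeneracy. The theorem on vector symmetries has a rigorous lattice version at nonzero mass [5], but its extension to the massless theory is an assumption [2,6]. The massless theory might have vacua that are not limits of massive theories with a positive measure. Armoni, Dumitrescu, Festuccia and Komargodski [7] found that this happens at leading order in large $N_c$: all patterns $U(p)\times U(2n-p)$ are degenerate, and only the next order splits them.

The last concerns the order parameter. The large $N_c$ arguments [3,7] assume that it is the bilinear. Breaking without a bilinear condensate has been attacked in four dimensions by QCD inequalities combined with the pion pole [8].

We settle all three questions for the Hamiltonian lattice theory, at finite $N_c$ and at any coupling. The starting point is Lieb's spin reflection positivity for the finite Hubbard model [9], which Miyao formulated with standard forms of von Neumann algebras [10]. Positivity properties of energy minimizing states of the Heisenberg antiferromagnet were recently proved in [11]. Uniqueness of the ground state in finite volume does not exclude degenerate phases in infinite volume. The new step is a reconstruction theorem that holds for each infinite volume vacuum separately.

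## THREE DIMENSIONAL QCD ON THE LATTICE

Each link $l=(x,y)$ of $\mathbb Z^2$ carries $U_l\in SU(N_c)$ and the Hilbert space $L^2(SU(N_c))$. We write $\tau_h$ for the left translations of a link variable and $\partial$ for any of their antihermitian generators, taken in an orthonormal basis. The quarks $\psi^i_{xa}$ have color $a$ and flavor $i=1,\dots,2n$. The Hamiltonian [12] is

$$H=-\frac{g^2}{2}\sum\partial^2+\sum_{\square}b(U_\square)+\sum_lK_l,\qquad K_l=t_l\sum_i\psi_x^{i\dagger}U_l\psi^i_y+{\rm h.c.}\tag{1}$$

Here $b$ is any real polynomial class function. The $t_l$ are nonzero and periodic, for instance the staggered phases. Put $K=\sum K_l$ and $\eta_x=(-1)^{x_1+x_2}$.

For $v\in\mathbb C^{2n}$ let $\psi^\dagger(v)=\sum v_i\psi^{i\dagger}$. The flavor group acts by $\alpha_u\psi^\dagger(v)=\psi^\dagger(uv)$. There is also an antilinear symmetry $\Theta$, which conjugates the link wave functions and sends $\psi_x\to\eta_x\psi_x^\dagger$. It commutes with $U(2n)$ and reverses every mass term $\sum\eta_x\psi_x^\dagger m\psi_x$. It is the $CT$ form of the parity of [1], and we call it parity.

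A *local operator* is a bounded operator on finitely many sites and links, not necessarily gauge invariant. A state is a consistent family of density matrices for finite regions. Fix any group of translations of finite index that preserves $t$ and $\eta$. A *vacuum* is an invariant state whose energy per site has the least possible value $e_0$. We do not impose Gauss' law. We shall see that imposing it does not raise $e_0$, so all physical vacua are included.

A vacuum is *pure* if it is ergodic, that is, if spatial averages of local operators do not fluctuate. We use the following standard facts [13]. Invariant states vanish on odd operators, and every vacuum is a mixture of pure ones. In the GNS representation $(\mathcal H,\Omega)$ of an ergodic state, $\Omega$ is the only invariant vector and spatial averages converge strongly to numbers.

The condensate of a vacuum $\omega$ is the hermitian matrix $\Phi$ defined by

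$$\langle v',\Phi v\rangle=\text{mean over }x\text{ of }\ \eta_x\sum_a\omega\big(\psi^\dagger_{xa}(v)\psi_{xa}(v')\big).\tag{2}$$

**Theorem.** *Let $N_c\ge3$, $n\ge1$, $g>0$, and let $\omega$ be a pure vacuum.*

*First, $\omega$ is invariant under $\Theta\alpha_r$ for some $r\in U(2n)$. In particular, every hermitian local operator that is a flavor singlet and odd under $\Theta$ has zero expectation.*

*Second,*

$$\Phi=\Sigma\,\epsilon,\qquad\Sigma\ge0,\qquad\epsilon^2=1,\qquad{\rm tr}\,\epsilon=0.\tag{3}$$

*If $\Sigma>0$, the subgroup of $U(2n)$ that fixes $\omega$ is exactly the $U(n)\times U(n)$ commuting with $\epsilon$. If $\Sigma=0$, then $\omega$ is invariant under all of $U(2n)$ and under $\Theta$.*

The theorem does not say which case occurs for given parameters. The current correlator used in [1] cannot decide this, since free quarks give the same answer. The symmetric case is expected for many flavors [14], while the $1/N_c$ expansion at strong coupling gives the broken case [15].

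## LOCAL STABILITY

Let $E=(-\sum\partial^2)^{1/2}$ on one link.

**Lemma 1.** *In every vacuum:*

*(a) $\omega(e^{2E})\le C$, with $C$ depending only on $H$;*

*(b) $\omega([H,O])=0$ for every polynomial $O$ in $U,\bar U,\partial,\psi,\psi^\dagger$;*

*(c) $\omega(K_l)\neq0$ for some $l$.*

*Proof.* A local quantum operation cannot lower the energy. Otherwise we could repeat it on a sparse periodic array and average over translations, which would lower the energy per site.

Let $w=e^{\min(E,R)}$. Consider the operation that resets the link to the constant wave function with probability $\delta w^2$, and otherwise applies $(1-\delta w^2)^{1/2}$. Let $V$ be the sum of the magnetic and hopping terms containing the link, and $V_0$ its Haar average over that link. To first order in $\delta$ we obtain

$$\tfrac12g^2\,\omega(w^2E^2)\le\omega(w^2V_0)-{\rm Re}\,\omega(w^2V).$$

Since $V$ changes $E$ by a bounded amount, $wVw^{-1}$ is bounded uniformly in $R$. Hence $\omega(w^2E^2)\le C_1\omega(w^2)$. Splitting the spectrum at $E^2=2C_1$ gives $\omega(w^2)\le2\exp(2\sqrt{2C_1})$. Letting $R\to\infty$ proves (a).

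Varying by local unitaries gives (b) for operators with a cutoff on the electric field, and (a) removes the cutoff.

Suppose (c) fails. Keep the gluon state, fill the even sites with quarks and empty the odd ones. The energy is unchanged, so the new state is a vacuum. But for $O=t_l\sum_i\psi^{i\dagger}_xU_l\psi^i_y$, the expectation of $[H,O]$ in this state is that of $[O^\dagger,O]$, namely $\pm2nN_c|t_l|^2$. This contradicts (b). ∎

By (a), $\Omega$ is an analytic vector for each $\partial$.

## THE REFLECTED VACUUM

Choose an $n$-dimensional subspace $A\subset\mathbb C^{2n}$ and let $B=A^\perp$, so that $K=K^A+K^B$. Choose a hermitian unitary $r$ with $rA=B$ and put $\theta=\Theta\alpha_r$. Then $\theta K^A=K^B$. Let $\mathcal P_A$ be the algebra of polynomials in $U$, $\bar U$ and the $A$-quarks. It contains no electric field. Given a vacuum $\omega$, let $M=M_A$ be the weak closure of $\mathcal P_A$ on $\mathcal H$.

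We recall the standard form of $M$ [16]. The algebra acts on a Hilbert space $L^2(M)$ with an antiunitary involution $J$ and a self-dual cone. The commutant of $M$ is $JMJ$, and $JzJ=z^\dagger$ for central $z$. Each normal state is represented by a unique vector in the cone. Each automorphism is implemented by a unique unitary that preserves the cone and commutes with $J$, and this unitary depends continuously on the automorphism. For a matrix algebra, $L^2(M)$ consists of matrices, $J$ is the adjoint, and the vector of a density matrix is its square root.

Let $\xi$ be the vector of $\omega|_M$. Let $s$ be its *support*, the least projection in $M$ with $s\Omega=\Omega$, and put $s'=JsJ$. The closure of $M\xi$ is $s'L^2(M)$. On $ss'L^2(M)$ the vector $\xi$ is cyclic and separating for $sMs$, with a modular operator $\Delta$. Define

$$Q_M(X)=\langle\xi,XJX\xi\rangle=\|\Delta^{1/4}sXs\,\xi\|^2.\tag{4}$$

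It vanishes exactly when $sXs=0$.

We now represent all local operators on $L^2(M)$. The translations $\tau_h$ and the fermion parity $\Gamma$ define automorphisms of $M$, and we represent them by their canonical unitaries. Together with the functions of $U$, the $\tau_h$ give a normal representation of the link operators, by Mackey's imprimitivity theorem. For $X\in\mathcal P_A$ we represent $\theta X$ by

$$WJXJW^\dagger,\qquad W=\frac{1+i\Gamma}{1+i}.$$

This equals $JXJ$ for even $X$ and $i\Gamma JXJ$ for odd $X$, so the $B$-quarks anticommute with the $A$-quarks. The rule is consistent on functions of $U$, since these are central in $M$.

The vector $\xi$ now defines a translation invariant state $\omega_A$. It agrees with $\omega$ on $\mathcal P_A$. It is invariant under $\theta$, which is implemented by $WJ$. Moreover

$$\omega_A(X\,\theta X)=Q_M(X)\ \ (X\text{ even}),\qquad i\,\omega_A(X\,\theta X)=Q_M(X)\ \ (X\text{ odd}).\tag{5}$$

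This construction is Woronowicz's purification [17], with the usual fermionic twist [18].

Exchanging $A$ and $B$ gives a state $\omega_B$ with vector $\zeta$. On $\mathcal H$ we identify $M_B$ with $N=WM_BW^\dagger$, which commutes with $M$. The next lemma uses two known inequalities [17,19], whose short proofs we include.

**Lemma 2.** *The states $\omega_A$ and $\omega_B$ are vacua, and for every $\partial$,*

$$\|\partial\xi\|^2+\|\partial\zeta\|^2=2\|\partial\Omega\|^2.\tag{6}$$

*Proof.* For any two commuting von Neumann algebras and any vector,

$$|\langle\Omega,XY\Omega\rangle|^2\le Q_M(X)\,Q_N(Y),\qquad X\in M,\ Y\in N.\tag{7}$$

To see this, compress $X$ and $Y$ by the respective supports, which changes neither side. The Schwarz inequality bounds $|\langle\Omega,XY\Omega\rangle|$ both by $\|\Delta_M^{1/2}X\xi\|\,\|Y\zeta\|$ and by $\|X\xi\|\,\|\Delta_N^{1/2}Y\zeta\|$. The three lines theorem gives (7).

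Adjoin one two-level system to $M$ and another to $N$. Apply (7) to the vector $\Omega\otimes|00\rangle+\tau_h\Omega\otimes|11\rangle$, with $X$ and $Y$ the two operators $|0\rangle\langle1|$. The result is

$$|\langle\Omega,\tau_h\Omega\rangle|^2\le\langle\xi,\tau_h\xi\rangle\langle\zeta,\tau_h\zeta\rangle.$$

Therefore $\|\tau_h\xi-\xi\|^2+\|\tau_h\zeta-\zeta\|^2\le2\|\tau_h\Omega-\Omega\|^2$. As $h\to1$ we get (6) with $\le$ in place of equality.

The three states have the same magnetic energy. Also $\omega_A(K_l)=2\omega(K^A_l)$ and $\omega_B(K_l)=2\omega(K_l^B)$. So the energies per site of $\omega_A$ and $\omega_B$ add up to at most $2e_0$. Each is at least $e_0$, which forces equality everywhere. ∎

## THE SUPPORT OF A VACUUM

Let $j=[\partial,K]=j^A+j^B$ be a color current on a link.

**Lemma 3.** *In every vacuum, $s$ commutes with all $\tau_h$ and all $j^A$.*

*Proof.* Let $O$ be $j^A$, or $\tau_h=e^{a\partial}$ with $a$ small. We claim that for each $\delta>0$ there is $C_\delta$ such that

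$$\omega(O^\dagger YO)\le\delta+C_\delta\,\omega(Y)\tag{8}$$

for all even $Y\in\mathcal P_A$ with $0\le Y\le1$. The constant must not depend on the region where $Y$ acts.

Granting (8), let $Y\to1-s$ strongly, using Kaplansky's theorem. Then $(1-s)O\Omega=0$. For the hermitian operator $j^A\in M$ this gives $(1-s)j^As=0$, hence $[s,j^A]=0$. For $\tau_h$ it gives $\tau_h^\dagger(1-s)\tau_h\le1-s$, and $h^{-1}$ gives the opposite inequality. These $h$ generate the group, so the lemma follows.

We first prove (8) for ground states on a torus. Let $F\in\mathcal P_A$ be even and hermitian, and set

$$H_\kappa=H-\kappa\sum_x(F_x+\theta F_x),$$

where the sum runs over the translates of $F$. In the representation of the previous section, wave functions on the torus are functions $\chi(U)$ whose values are matrices on the Fock space of the $A$-quarks. Apart from the Laplacian, $H_\kappa$ acts as $\chi\mapsto G\chi+\chi G$ with $G(U)$ hermitian. By the Trotter formula, $e^{-\beta H_\kappa}$ preserves pointwise positivity. Hence there is a normalized ground state $\Xi\ge0$.

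Lattice translations and gauge transformations also preserve positivity. After averaging we may therefore take $\Xi$ invariant under both. At $\kappa=0$ this shows that Gauss' law does not raise $e_0$. The proof of Lemma 1(a) applies to $\Xi$, with a constant independent of the torus and of $F$, provided $\kappa$ is below a threshold depending on $F$.

Let $\hat H$ be $H_\kappa$ minus its ground state energy. Let $\mathcal D_C$ be the set of vectors $\sum c_i\chi_i$ with $0\le\chi_i\le\Xi$ and $\sum|c_i|\le C$. The semigroup $e^{-\beta\hat H}$ preserves $\mathcal D_C$. A function $f(U)$ maps it into $\mathcal D_{4\|f\|C}$.

Call an operator $O$ *good* if for each $\delta$ there is a $C$, independent of $F$, such that $O\Xi$ lies within $\delta$ of $\mathcal D_C$ for all large tori and all sufficiently small $\kappa$. The identity is good. If $O$ is good, so is $fO$. If $O$ is a good polynomial, so is $[H,O]$. Indeed, $[H,O]\Xi$ differs from $\hat HO\Xi$ by a term of order $\kappa$, and

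$$\Big\|\Big(\hat H-\frac{1-e^{-\beta\hat H}}{\beta}\Big)O\Xi\Big\|\le\frac\beta2\,\big\|[H_\kappa,[H_\kappa,O]]\,\Xi\big\|,$$

where the last norm is bounded uniformly by Lemma 1(a).

Consider the polynomials $P$ such that $PO$ is good for every good polynomial $O$. They form an algebra that contains the polynomials $f(U)$. It is stable under $[H,\cdot\,]$, because $[H,P]O=[H,PO]-P[H,O]$. It contains each $\partial$, since $\sum_{ab}(\partial\bar U_{ab})[H,U_{ab}]$ is a nonzero multiple of $\partial$ plus a function. It then contains $j$, which is $-[H,\partial]$ plus a function. Thus $j$ and all powers $\partial^k$ are good. By Lemma 1(a), so is $e^{a\partial}$ for small $a$.

Let ${\rm Tr}$ include the integral over $U$. For $0\le\chi\le\Xi$ we have

$$\langle\chi,Y\chi\rangle^2\le\|\chi^{1/2}Y\chi^{1/2}\|_2^2={\rm Tr}\,Y\chi Y\chi\le{\rm Tr}\,Y\Xi Y\Xi\le\langle\Xi,Y\Xi\rangle.$$

So every good $O$ satisfies $\|Y^{1/2}O\Xi\|\le\delta+C\langle\Xi,Y\Xi\rangle^{1/4}$. Such a bound also holds for $j^B$, which commutes with $Y$, and hence for $j^A=j-j^B$. After squaring and renaming constants, we have (8) in the state $\Xi$, with $C_\delta$ independent of $F$ and $Y$.

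Now choose $F=O^\dagger YO-C_\delta Y$, which lies in $\mathcal P_A$, and fix a small $\kappa>0$. Let $\omega$ be any vacuum. By Lemma 2, $\omega_A$ is a vacuum with $\omega_A(F)=\omega_A(\theta F)=\omega(F)$. Use its restriction to a box as a trial state for $H_\kappa$. Per site, the expectation of $H$ is $e_0+o(1)$ in this state and at least $e_0-o(1)$ in $\Xi$. Therefore

$$\omega(F)\le\liminf\,\langle\Xi,F\Xi\rangle\le\delta,$$

which is (8). ∎

## RECONSTRUCTION FROM HALF OF THE FLAVORS

Define an isometry $I:s'L^2(M)\to\mathcal H$ by $IX\xi=X\Omega$ for $X\in M$. By Lemma 3 its domain is invariant under $\tau_h$ and under $j^B=Jj^AJ$.

**Lemma 4.** *The map $I$ intertwines all $\tau_h$ and all $j^B$.*

*Proof.* The vector $\partial\xi$ is fixed by $J$ and lies in $ss'L^2(M)$. The vector $z=(1+\Delta^{1/2})^{-1}\partial\xi$ satisfies $J\Delta^{1/2}z=z$ and $z+Jz=\partial\xi$. So there are hermitian $X_k\in M$ with $X_k\xi+JX_k\xi\to\partial\xi$. Choose hermitian $Y_k\in N$ in the same way for $\partial\zeta$.

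For hermitian $X\in M$, differentiating $\langle\tau_h\Omega,X\tau_h\Omega\rangle=\langle\tau_h\xi,X\tau_h\xi\rangle$ gives

$$2\,{\rm Re}\langle X\Omega,\partial\Omega\rangle=\langle X\xi+JX\xi,\partial\xi\rangle.$$

Put $R(X,Y)=Q_M(X)+Q_N(Y)-2\langle X\Omega,Y\Omega\rangle$. By (7) this is a nonnegative quadratic form on hermitian pairs. Expanding the squares and using (6), we find

$$2\|\partial\Omega-X\Omega-Y\Omega\|^2+2R(X,Y)=\|\partial\xi-X\xi-JX\xi\|^2+\|\partial\zeta-Y\zeta-JY\zeta\|^2.\tag{9}$$

Thus $(X_k+Y_k)\Omega\to\partial\Omega$ and $R(X_k,Y_k)\to0$. The Schwarz inequality for $R$, applied to $(X,0)$ and $(X_k,Y_k)$, gives $\langle X\xi,JX_k\xi\rangle-\langle X\Omega,Y_k\Omega\rangle\to0$. Hence

$$\langle X\Omega,\partial\Omega\rangle=\lim\langle X\xi,X_k\xi+JX_k\xi\rangle=\langle X\xi,\partial\xi\rangle.$$

This says $I^\dagger\partial\Omega=\partial\xi$, so $\|\partial\xi\|\le\|\partial\Omega\|$. The same holds for $\zeta$. By (6) the norms are equal, and therefore $\partial\Omega=I\partial\xi$.

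It follows that $\partial X\Omega=I\partial X\xi$ for $X\in\mathcal P_A$. By induction $I^\dagger\partial^k\Omega=\partial^k\xi$, since

$$\langle X\Omega,\partial^{k+1}\Omega\rangle=-\langle\partial X\xi,I^\dagger\partial^k\Omega\rangle=\langle X\xi,\partial^{k+1}\xi\rangle.$$

Both $\Omega$ and $\xi$ are analytic vectors, by Lemmas 1 and 2. So $I^\dagger\tau_h\Omega=\tau_h\xi$ for $\tau_h=e^{a\partial}$ with small $a$. As these are unit vectors, $\tau_h\Omega=I\tau_h\xi$. The two actions of $\tau_h$ induce the same automorphism of $M$, so $\tau_hI=I\tau_h$.

For the currents, apply Lemma 1(b) to $X\partial$ with $X\in\mathcal P_A$, in both $\omega$ and $\omega_A$. The only term of $[H,X\partial]$ that contains $B$-quarks is $-Xj^B$. We have just shown that the two states agree on the other terms. So $\omega(Xj^B)=\omega_A(Xj^B)$, that is, $I^\dagger j^B\Omega=j^B\xi$. Consequently

$$\|j^B\Omega\|\ge\|j^B\xi\|=\|j^A\xi\|=\|j^A\Omega\|.$$

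Exchanging $A$ and $B$ gives the reverse inequality. Hence $j^B\Omega=Ij^B\xi$. Since $j^B$ commutes with $M$, the lemma follows. ∎

**Proposition.** *Let $\omega$ be a pure vacuum and $A$ any $n$-dimensional subspace of $\mathbb C^{2n}$.*

*(i) For a suitable choice of $r$, $\omega=\omega_A$. Thus $\omega$ is invariant under $\theta=\Theta\alpha_r$ and satisfies (5).*

*(ii) If $X\in\mathcal P_A$ and $Q_M(X)=0$, then $\omega(XS)=0$ for every $U(A)$-invariant local operator $S$.*

*Proof.* We begin by showing that $\omega_A$ is ergodic. The spatial averages of an even local operator, applied to $\xi$, converge to an invariant vector $\chi$. Any weak limit of these averages commutes with $\Gamma$ and with all local operators, hence with $s'\in JMJ$. So $\chi$ lies in the domain of $I$. Then $I\chi$ is invariant and must be a multiple of $\Omega$. Thus $\chi$ is a multiple of $\xi$.

Write $p=(x,a)$ for a mode. Let $S^B_{pp'}=\sum_i\psi_p^{i\dagger}\psi^i_{p'}$, summed over an orthonormal basis of $B$, and let $n_p^B=S^B_{pp}$.

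By Lemma 4, $I$ intertwines $\sum_\partial[\partial,j^B]$ on a link $l$, which is a nonzero multiple of $K^B_l$. Multiply $K^B_l$ by $\bar U_{ab}$ and average over the $\tau_h$. For $N_c\ge3$ the Haar integral of $\bar U\otimes\bar U$ vanishes, so the result is $t_lS^B_{xa,yb}/N_c$. Commutators of these operators and their adjoints give all $S^B_{pp'}$ with $p\ne p'$ and all differences $n^B_p-n^B_{p'}$. So $I$ intertwines these as well.

The same reasoning and Lemma 3 show that $s$ commutes with the corresponding operators for $A$. Averaging over $p'$ shows that it commutes with $n^A_p$ too. By the first fundamental theorem of invariant theory [20], the $U(A)$-invariant local operators are generated by the $S^A_{pp'}$, the link operators and the $B$-quarks. The even projection $s$ commutes with all of them. Hence $\omega(XS)=\omega(sXs\,S)$, which proves (ii).

To prove (i) we still need $n^B_p$ itself. Let $n+c$ be the mean of $\omega(n^A_p+n_p^B)$ over all modes. The number $c$ does not depend on $A$. Average $n^B_p-n^B_{p'}$ over $p'$ and use $\theta n^A_p=n-n_p^B$. This gives

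$$n_p^B\,I=I\,(n_p^B+c).$$

In particular $c$ is an integer. Suppose $c>0$. Then $n_p^B\ge c$ with probability one in $\omega$, for every choice of $B$. The subspaces $\{n^B_p<c\}$ of the Fock space $\Lambda\mathbb C^{2n}$ of the mode span a $U(2n)$-invariant subspace. It meets each irreducible $\Lambda^k\mathbb C^{2n}$ with $k<n+c$, and so contains it. Every mode therefore holds at least $n+c$ quarks. As this is also the mean, every mode holds exactly $n+c$. Then all $\omega(K_l)$ vanish, contrary to Lemma 1(c). Applying $\Theta$ to $\omega$ excludes $c<0$.

Hence $c=0$, and $\omega=\omega_A$ on all $U(B)$-invariant local operators.

Two ergodic states with this property differ by an element of $U(B)$, by an argument familiar from [21]. Take even hermitian local operators $O_1,\dots,O_m$. By ergodicity, the Haar average over $u\in U(B)$ of a polynomial in the numbers $\omega(\alpha_uO_i)$ is a limit of expectations of invariant operators. It is therefore the same for $\omega_A$. So the two compactly supported distributions of these numbers coincide, and some $u$ satisfies $\omega(\alpha_uO_i)=\omega_A(O_i)$ for all $i$. By compactness, a single $u$ works for all operators. Replacing $r$ by $uru^{-1}$ proves (i). ∎

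## THE PATTERN OF SYMMETRY BREAKING

We now prove the theorem. Its first statement is contained in part (i) of the Proposition.

Invariance under $\Theta\alpha_r$ gives $r\Phi r=-\Phi$, so ${\rm tr}\,\Phi=0$. Let $A$ be spanned by any $n$ vectors of an eigenbasis of $\Phi$. Since $r$ exchanges $A$ and $B$, the squares of these $n$ eigenvalues add up to $\frac12{\rm tr}\,\Phi^2$. This holds for every choice, so all the squares are equal. This proves (3).

We need one remark about phases. Let $P_A$ and $P_B$ be the projections on $A$ and $B$, and put $\gamma=P_A-P_B$.

*If $\omega$ is invariant under the group $e^{ia\gamma}$, it is invariant under $e^{iaP_A}$ and $e^{iaP_B}$ separately.*

Indeed, if $X\in\mathcal P_A$ has quark number $k\neq0$, then $X\theta X$ has $\gamma$-charge $2k$. So $Q_M(X)=0$ by (5). By (ii), $\omega$ vanishes on every local operator of nonzero $A$-number.

**The case $\Sigma>0$.** Any unbroken rotation commutes with $\epsilon$, so we must show that all of $U(n)\times U(n)$ is unbroken. Let $\gamma$ be any hermitian unitary that anticommutes with $\epsilon$. Let $A$ be its positive eigenspace, and take $r$ from the Proposition. For $v\in A$, (2) and (5) give

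$$i\langle rv,\Phi v\rangle=\text{mean over }x\text{ of }\sum_aQ_M\big(\psi^\dagger_{xa}(v)\big)\ge0.\tag{10}$$

The matrix $ir\epsilon$ is hermitian and unitary. It commutes with $\gamma$ and anticommutes with $r$. By (10) it equals $1$ on $A$, so it equals $-1$ on $B$. Thus $ir\epsilon=\gamma$.

As $\gamma$ varies, $r=-i\gamma\epsilon$ runs over all hermitian unitaries anticommuting with $\epsilon$. In an eigenbasis of $\epsilon$ these are the matrices

$$r=\begin{pmatrix}0&w^\dagger\\ w&0\end{pmatrix},\qquad w\in U(n).$$

The product of any two of them is an unbroken flavor rotation. So $(k,\,wk^{-1}w^\dagger)$ is unbroken for all $k,w\in U(n)$. Multiplying by $(k^{-1},k)$ gives every commutator in the second factor. These generate $1\times SU(n)$, and likewise we get $SU(n)\times1$. Scalar $k$ gives $e^{ia\epsilon}$. The remark on phases, applied to an eigenspace of $\epsilon$, supplies the remaining $U(1)$.

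**The case $\Sigma=0$.** Formula (10) holds for every $A$, and now shows that $Q_M(\psi_p^\dagger(v))=0$ for all $p$ and all $v\in A$. By the first fundamental theorem, the local operators in the fundamental representation of $U(A)$ are sums of products $\psi^\dagger_p(v)S$ with $S$ invariant. By (ii), $\omega$ vanishes on them, for every $A$.

Consequently $\omega$ vanishes on any irreducible $U(2n)$ multiplet that contains the fundamental representation of $U(A)$. Indeed, if $O\ne0$ lies in that subrepresentation, then $\alpha_uO$ is fundamental for $U(uA)$, and the $\alpha_uO$ span the multiplet.

Suppose $\omega$ is not $SU(2n)$-invariant. Then it is nonzero on some irreducible multiplet of even local operators, of dimension greater than one. Let $O$ be its highest weight vector, with weight $\lambda$. Let $O'$ be the highest weight vector of the hermitian conjugate multiplet. The functions $\omega(\alpha_uO)$ and $\omega(\alpha_uO')$ are real analytic in $u$ and not identically zero, so their product is nonzero at some $u$. By ergodicity, $\omega(\alpha_u(OO'_x))\neq0$ for some translate $O'_x$.

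The operator $OO'_x$ generates an irreducible multiplet with highest weight $\mu_i=\lambda_i-\lambda_{2n+1-i}$. Hence

$$\mu_1\ge1,\qquad\mu_n\ge0\ge\mu_{n+1}.$$

By the branching rule [20], this multiplet contains the representation $\nu$ of $U(n)$ whenever $\mu_i\ge\nu_i\ge\mu_{i+n}$ for all $i$. The fundamental weight $\nu=(1,0,\dots,0)$ satisfies these conditions, so $\omega$ vanishes on the multiplet. This is a contradiction.

Thus $SU(2n)$ is unbroken. The remark on phases extends this to $U(2n)$, and then $\Theta=\theta\alpha_r$ is unbroken too. ∎

## EFFECTIVE LAGRANGIAN

The flavor orbit of a pure vacuum is therefore either a point or the Grassmannian $U(2n)/U(n)\times U(n)$. Whenever flavor is broken, the sigma model has the target proposed in [1], with $\Phi/\Sigma$ as its field. No higher condensate can enlarge this target or replace the bilinear, and baryon number is never broken.

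The mass term is fixed as well. Add $\lambda\sum\eta_x\psi_x^\dagger m\psi_x$ to $H$, where $m$ is hermitian with eigenvalues $m_1\ge\dots\ge m_{2n}$. Let $\Sigma_*$ be the supremum of $\Sigma$ over pure vacua.

**Corollary.** *As $\lambda\downarrow0$, the least energy per site is*

$$e(\lambda)=e_0-\lambda\,\Sigma_*\,(m_1+\dots+m_n-m_{n+1}-\dots-m_{2n})+o(\lambda).\tag{11}$$

*Proof.* Using vacua as trial states gives $e(\lambda)\le e_0+\lambda\inf{\rm tr}\,m\Phi$, the infimum being over vacua. A minimizer at $\lambda$, with condensate $\Phi_\lambda$, gives $e(\lambda)\ge e_0+\lambda\,{\rm tr}\,m\Phi_\lambda$. These minimizers have bounded electric energy, so they have limit points as $\lambda\to0$, and the limit points are vacua. The two bounds thus agree to first order. The infimum may be taken over pure vacua, and minimizing ${\rm tr}\,m\epsilon$ subject to (3) gives (11). ∎

Formula (11) does not require the masses to come in opposite pairs, so it covers theories with a sign problem. For equal masses the linear term vanishes. In the lattice theory, vacua with the patterns $U(p)\times U(2n-p)$, $p\ne n$, cannot tie with the true vacuum at any finite $N_c\ge3$, even at a first order transition in the coupling.

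The proof used only that the lattice is periodic, connected and bipartite, so it applies also to (1) in 3+1 dimensions. It does not apply to two colors, where the flavor group is larger.

The theorem concerns the exact symmetry of the lattice theory, at arbitrarily weak coupling, and we have not constructed the continuum limit. With staggered phases each lattice flavor yields two continuum flavors, and the extra symmetry that should emerge in the limit is not constrained here. It also remains to determine the values of $n$, $N_c$ and $g$ for which $\Sigma_*>0$.
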